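\documentclass[12pt,leqno]{article}

\usepackage{palatino}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{lifting}{The Lifting Property}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\def\om{\omega}
\def\RW{{\sf R}}
\def\B{{\sf B}}
\def\Sym{{\mathfrak S}}
\def\JW{{}^J\!W}

\title{Semimodular Lattices Between\\ the Weak and Bruhat Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Armstrong proved that every sorting order on a Coxeter group is a supersolvable join-distributive lattice between the weak and Bruhat orders. We prove the converse for the symmetric group: every upper-semimodular lattice between these orders, on any lower Bruhat interval, is the sorting order of a unique commutation class of reduced words. The converse extends to all finite ideals of weak order, and in this form it holds only for products of symmetric groups.

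We also classify the distributive lattices between the weak and Bruhat orders on every Weyl group. Schwob did this in type $A$ and left the general classification conjectural. In particular, $E_8$ has no such lattice.
\end{abstract}

\section{Introduction}
This paper concerns the lattices that fit between the two classical orders on a Coxeter group. Fix a Coxeter system $(W,S)$ with $S$ finite, and write $\ell$ for length, $\leq_\RW$ for right weak order and $\leq_\B$ for Bruhat order. An {\sf ideal} is a finite nonempty set $X\subseteq W$ that is closed downward in weak order. The intervals $[1,w]_\RW$ and $[1,w]_\B$ are examples. A {\sf semimodular order} on $X$ is a partial order $\preceq$ that makes $X$ an upper-semimodular lattice and satisfies
\begin{equation*}
x\leq_\RW y\quad\Longrightarrow\quad x\preceq y\quad\Longrightarrow\quad x\leq_\B y.
\end{equation*}
If the lattice is distributive we follow \cite{schwob} and call it a {\sf middle order}.

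Armstrong \cite{armstrong} attached to each reduced word $\om$ for $w$ a {\sf sorting order} $\leq_\om$ on $[1,w]_\B$. He proved that it is a semimodular order, indeed a supersolvable join-distributive lattice, and that it depends only on the commutation class of $\om$. He also showed that adding Bruhat covers destroys the lattice property, and he asked which other lattices are maximal in this sense. The union and intersection of the sorting orders were later found in \cite{AH}. Our first result turns Armstrong's theorem into an equivalence (Theorems \ref{th:converse} and \ref{th:sharp}):
\begin{quote}
For every $w\in\Sym_n$, sorting is a bijection from the commutation classes of reduced words for $w$ to the semimodular orders on $[1,w]_\B$. More generally, every semimodular order on an ideal of $\Sym_n$ is the restriction of a sorting order. This last statement holds for a Coxeter system if and only if $W$ is a product of symmetric groups.
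\end{quote}

The closest earlier result is due to Schwob \cite{schwob}. Building on an example of Bouvel, Ferrari and Tenner \cite{BFT}, he classified the \emph{distributive} orders on the \emph{whole} group $\Sym_n$, using a SAT solver for $\Sym_5$. For $n=3,\ldots,7$ there are $2,5,14,42,132$ of these. By our theorem the semimodular orders on $\Sym_n$ correspond to the rhombic tilings of a $2n$-gon \cite{elnitsky}, of which there are $2,8,62,908,24698$.

Schwob also constructed ``minuscule'' middle orders on other Weyl groups. He listed further distributive sorting orders, exhaustively in types $F_4$ and $H_3$, and he gave conjectural descriptions of the middle orders that are not minuscule. Our second result settles the classification for all Weyl groups (Theorem \ref{th:weyl}):
\begin{quote}
On an irreducible Weyl group other than $B_2$ and $G_2$, every middle order is the product of a middle order on a maximal parabolic subgroup and a middle order on the quotient. A maximal quotient has one middle order if it is minuscule. The other maximal quotients of $B_n$, and two quotients of $F_4$, have two each. The rest have none.
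\end{quote}
What is new here is the completeness of the list; we claim no priority for the individual lattices. None of our proofs uses a computer.

In Section \ref{sec:semimodular} we show that every semimodular order is join-distributive and maximal, and we prove the lemma on ``minimal witnesses'' that drives the paper. Section \ref{sec:converse} contains the converse theorem and its sharpness. In Section \ref{sec:distributive} we classify middle orders, and in Section \ref{sec:open} we record the cases that remain open.

\section{Semimodular Orders}
\label{sec:semimodular}
Throughout this section $\preceq$ is a semimodular order on an ideal $X$. The words ``above'' and ``cover'' refer to $\preceq$ unless another order is named. We use the basic theory of Coxeter groups from \cite{BB} freely. In particular, Bruhat intervals of length two have four elements, and we have the following.

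\begin{lifting}
Let $y$ cover $x$ in Bruhat order. If $s\in S$ is a left descent of $y$ but not of $x$, then $y=sx$.
\end{lifting}

\subsection{Labels}
The first lemma is an instance of a known criterion for join-distributivity (see \cite{czedli}).

\begin{lemma}
\label{lem:labels}
There is a set $E$ of {\sf labels} and a map $I:X\to 2^E$ such that
\begin{equation*}
x\preceq y\iff I(x)\subseteq I(y),\qquad I(x\vee y)=I(x)\cup I(y),\qquad |I(x)|=\ell(x).
\end{equation*}
Hence the sets $I(x)$ form an antimatroid, and $(X,\preceq)$ is join-distributive.
\end{lemma}

\begin{proof}
A semimodular lattice is graded, and a reduced word gives a saturated chain, so the rank function is $\ell$. Thus an interval of length two has at most two middle elements. Let $E$ be the set of meet-irreducibles and put $I(x)=\{m\in E:x\not\preceq m\}$. The first two properties hold in any finite lattice.

Let $y$ cover $x$, and put $Z=\{v:v\succeq x,\ v\not\succeq y\}$. If $d\in Z$ has distinct covers $p,q\in Z$, then $p\vee q\in Z$, since otherwise $p$, $q$ and $d\vee y$ are three middle elements of $[d,p\vee q]$. By the diamond lemma $Z$ has a unique maximal element. Each $m\in Z$ is covered by $m\vee y$, and this is its only cover exactly when $m$ is maximal in $Z$. So $I(y)\setminus I(x)=E\cap Z$ has one element. The last assertion is Edelman's theorem \cite{edelman}.
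\end{proof}

The atoms are the elements of $S\cap X$, and we identify each atom with its label. For a middle order, Birkhoff's theorem makes $E$ a poset whose order ideals are the sets $I(x)$ and whose minimal elements are the atoms.

\subsection{Polygons}
Let $K\subseteq S$, and suppose that $X$ contains a coset $vW_K$, with $v$ its shortest element. This coset is a Bruhat interval, and its elements lie between its two ends in weak order. Hence it is an interval of $\preceq$, and multiplication by $v^{-1}$ turns it into a semimodular order on $W_K$. If $K$ consists of two noncommuting generators we call the coset a {\sf polygon}.

\begin{example}
\label{ex:dihedral}
Let $W$ be dihedral of order $2m$. By induction on $k=1,\ldots,m-2$, the two elements of length $k$ cover a common element, so exactly one element of length $k+1$ covers both. Every sequence of choices yields a strip of squares glued along edges, which is a distributive lattice. So there are $2^{m-2}$ semimodular orders, and all of them are middle orders.
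\end{example}

\begin{lemma}
\label{lem:determined}
A semimodular order on $[1,w]_\RW$ is determined by its restrictions to polygons.
\end{lemma}

\begin{proof}
Each reduced word for $w$ lists the labels in some order. A commutation swaps two labels, and any other braid move permutes them in a way determined by a polygon. Since braid moves connect the reduced words, all the sets $I(x)$ are determined up to renaming the labels.
\end{proof}

\subsection{Witnesses}
\begin{definition}
A {\sf witness} for $A\subseteq S$ is an element of $X$ that has no left descent in $A$ but lies above an atom in $A$. An atom $s$ is {\sf rigid} if $\{s\}$ has no witness.
\end{definition}

\begin{lemma}
\label{lem:witness}
Let $z$ be a $\preceq$-minimal witness for $A$, lying above $s\in A$. Then $z$ has a unique right descent $p$. The element $u=zp$ lies above no atom in $A$, and it has a unique right descent $t$, which does not commute with $p$. Finally, $s\vee ut=sut$, and this element lies in the coset $zW_{\{p,t\}}$.
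\end{lemma}

\begin{proof}
Let $p$ be a right descent of $z$. Then $u=zp$ has no left descent in $A$, so by minimality it is above no atom in $A$. Hence $I(u)=I(z)\setminus\{s\}$, which determines $p$. Since $z\neq s$ we have $u\neq1$.

Let $t$ be any right descent of $u$, and put $y=s\vee ut$. As $y\prec z$ is not a witness, it has a left descent $s'\in A$. Then $s'\in I(y)=I(ut)\cup\{s\}$, so $s'=s$, and Lifting gives $y=sut$. Since $ut\leq_\B y\leq_\B z$, the element $y$ lies in $zW_{\{p,t\}}$. Therefore $u^{-1}su\in W_{\{p,t\}}$. If $u$ had two right descents we would get $u^{-1}su=p$, that is, $z=su$. If $p$ and $t$ commuted we would get $y=utp$, and again $z=su$. But $s$ is not a left descent of $z$.
\end{proof}

\subsection{Remark---Maximality}
Armstrong's maximality theorem holds for every semimodular order, and for the addition of arbitrary Bruhat relations rather than only covers.

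\begin{theorem}
\label{th:maximal}
No lattice order on $X$ strictly contains $\preceq$ and is contained in $\leq_\B$.
\end{theorem}

\begin{proof}
Suppose that $\preceq'$ is such an order. Choose $x\preceq'y$ with $x\not\preceq y$, taking $\ell(y)$ minimal and then $\ell(x)$ maximal. Since $\ell(x\wedge y)<\ell(x)<\ell(y)$, there is a cover $c$ of $x\wedge y$ with $c\prec y$. We have $c\not\preceq x$, so $x\vee c$ covers $x$, and $c\not\preceq'x$ by the choice of $\ell(y)$. Comparing lengths, $x\vee c$ is also the join of $x$ and $c$ for $\preceq'$. Thus $x\vee c\preceq'y$ and $x\vee c\not\preceq y$, contrary to the choice of $\ell(x)$.
\end{proof}

\section{The Converse Theorem}
\label{sec:converse}

\subsection{Rigid Atoms}
We recall the definition from \cite[Section 3]{armstrong}. To sort $x$ by the word $\om$, read $\om$ from left to right. Whenever the current letter is a left descent of $x$, record its position and multiply $x$ on the left by it. Then $x\leq_\om y$ means that every position recorded for $x$ is recorded for $y$. By \cite[Section 4.2]{armstrong} we may always take $\om$ to be reduced, and commutations in $\om$ do not change $\leq_\om$.

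Given a rigid atom $s$ of $(X,\preceq)$, put $X^s=\{sx:x\in X,\ \ell(sx)<\ell(x)\}$ and write $y\preceq^sy'$ when $sy\preceq sy'$. Then $X^s$ is an ideal. The order $\preceq^s$ is a copy of the interval above $s$, so it is a semimodular order on $X^s$.

\begin{lemma}
\label{lem:rigid}
\begin{enumerate}
\item The restriction of a sorting order to an ideal $X\neq\{1\}$ has a rigid atom.
\item If $s$ is rigid and $\preceq^s$ is the restriction of $\leq_{\om'}$, then $\preceq$ is the restriction of $\leq_{s\om'}$.
\item Let $\preceq$ be the restriction of $\leq_\om$, where $\om$ is a reduced word for the top element of $X$. If $s$ is rigid, then $\om$ is in the commutation class of some $s\om'$, and $\preceq^s$ is the restriction of $\leq_{\om'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $i$ be the first position recorded for any element of $X$. It is recorded for $x\in X$ exactly when $\om_i$ is a left descent of $x$. So $\om_i$ is a rigid atom.

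2. For $x\in X$ let $\bar x$ be the shorter of $x$ and $sx$. Rigidity and Lifting give $s\vee x=s\bar x$. By Lemma \ref{lem:labels}, $x\preceq y$ holds if and only if $\bar x\preceq^s\bar y$ and $s$ is a left descent of $y$ whenever it is one of $x$. This is the condition $x\leq_{s\om'}y$.

3. Let $\om_i$ be the first occurrence of $s$ and put $x=\om_1\cdots\om_{i-1}$. Then $s\preceq xs$, so $s$ is a left descent of $xs$, and $xs=sx$ by Lifting. If a letter $t$ of $x$ did not commute with $s$, then $ts$ would be a subword of $xs$ but not of $sx$. So $s$ commutes to the front of $\om$. The last claim follows from the definition of sorting.
\end{proof}

\subsection{The Symmetric Group}
Let $W=\Sym_n$ and $s_i=(i,i+1)$. For $j\neq i$ let $\rho(j,i)$ be the {\sf run} $s_js_{j\pm1}\cdots s_i$, whose indices move monotonically from $j$ to $i$. A run has only one reduced word. Given a semimodular order on an ideal $X$, define a directed graph on $\{i:s_i\in X\}$ by
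\begin{equation*}
j\to i\quad\Longleftrightarrow\quad \rho(j,i)\in X\ \text{ and }\ s_i\preceq\rho(j,i).
\end{equation*}

\begin{lemma}
\label{lem:runs}
A minimal witness for $A$ that lies above $s_i\in A$ is a run $\rho(j,i)$.
\end{lemma}

\begin{proof}
Use the notation of Lemma \ref{lem:witness}. The coset $zW_{\{p,t\}}$ has six elements and $z$ is not its top, so $ut$ is its bottom and $s_iut=utp$. By symmetry assume that $p=s_q$ and $t=s_{q+1}$. Then $ut$ has the values $i,i+1,c$ in positions $q,q+1,q+2$, where $c>i+1$. So $u$ has the values $i,c,i+1$ there. As $u$ has no other descent, it begins $1,\ldots,i,c$ and continues with the remaining values in increasing order. Hence $z=\rho(c-1,i)$.
\end{proof}

\begin{lemma}
\label{lem:acyclic}
The graph has no directed cycle.
\end{lemma}

\begin{proof}
Let $h\to j\to i$, and put $x=\rho(h,j)$ and $y=\rho(j,i)$. Both lie above $s_j$, so
\begin{equation}
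\label{eq:joinlength}
\ell(x\vee y)\leq\ell(x)+\ell(y)-1.
\end{equation}
Any reduced word for $x\vee y$ contains both runs as subwords. If $j$ is between $h$ and $i$, this forces $x\vee y=\rho(h,i)$, so $h\to i$.

Next we show that $h\leq i<j$ is impossible. In this case $x$ is increasing and $y$ is decreasing, so the two subwords share at most one position. By \eqref{eq:joinlength} they share exactly one and together fill the word, and $I(x)\cap I(y)=\{s_j\}$. As $s_i\preceq y$, we get $s_i\not\preceq x$, and in particular $h<i$. The letter $s_{i-1}$ occurs once in the word, before the shared position, and hence before every $s_i$. So $s_is_{i-1}\not\leq_\B x\vee y$. Put $x'=s_h\cdots s_{i-1}$. The join $s_i\vee x'$ covers $x'$, so it equals $s_ix'$ or $x's_i$. It lies below $x\vee y$, so it equals $x's_i$. Then $s_i\preceq x's_i\preceq x$, a contradiction. Symmetrically, $h\geq i>j$ is impossible.

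Now take a shortest directed cycle. By the first paragraph its steps alternate in direction. By the second, each step is strictly longer than the one before, which is absurd.
\end{proof}

\begin{theorem}
\label{th:converse}
Let $\preceq$ be a semimodular order on an ideal $X\subseteq\Sym_n$, with top element $w$. Then $\preceq$ is the restriction of $\leq_\om$ for a reduced word $\om$ for $w$, which is unique up to commutations. In particular, the semimodular orders on $[1,w]_\B$ are in bijection with the commutation classes of reduced words for $w$, and they are all supersolvable.
\end{theorem}

\begin{proof}
We use induction on $\ell(w)$, the case $w=1$ being trivial. By Lemma \ref{lem:acyclic} some vertex $i$ has no incoming arrow, and by Lemma \ref{lem:runs} the atom $s=s_i$ is rigid. By induction $\preceq^s$ comes from a reduced word $\om'$ for $sw$, so Lemma \ref{lem:rigid}(2) shows that $\preceq$ comes from $s\om'$. If $\preceq$ also comes from a reduced word $\zeta$ for $w$, then Lemma \ref{lem:rigid}(3) lets us assume that $\zeta=s\zeta'$, with $\zeta'$ inducing $\preceq^s$. By induction $\zeta'$ and $\om'$ differ by commutations. The last sentence now follows from Armstrong's theorem.
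\end{proof}

\subsection{The Other Coxeter Systems}
To pass from a small counterexample to a whole finite group we reverse the operation $\preceq\,\mapsto\,\preceq^s$. We write $w_\circ$ for the longest element.

\begin{lemma}
\label{lem:double}
Let $W$ be finite and let $s$ be a left descent of $w$. Every semimodular order on $X'=[1,sw]_\RW$ has the form $\preceq^s$ for a semimodular order $\preceq$ on $X=[1,w]_\RW$ in which $s$ is rigid.
\end{lemma}

\begin{proof}
Call a product reduced if lengths add, and put $v=w_\circ w^{-1}$. Then $X$ consists of the $x$ with $v\cdot x$ reduced, and $X'$ of the $x$ with $vs\cdot x$ reduced. The Gluing Property \cite[Section 4.2]{armstrong} says that $v\cdot s\cdot x$ is reduced whenever $v\cdot x$, $v\cdot s$ and $s\cdot x$ are. Hence $X=D\sqcup sX'$, where $D=X\cap X'$.

We claim that $D$ is closed under the joins of $X'$. Suppose that $q$ covers two distinct elements $x,y$ in Bruhat order, and that $v'\cdot x$ and $v'\cdot y$ are reduced. Then $v'\cdot q$ is reduced, by induction on $\ell(v')$. Indeed, let $v'=r\cdot v''$ with $r\in S$. If $r$ were a left descent of $v''q$, Lifting would give $v''x=rv''q=v''y$. Now take saturated weak chains $(x_i)$ and $(y_j)$ from $1$ to two elements of $D$. Each $x_i\vee y_j$ either equals one of $x_{i-1}\vee y_j$ and $x_i\vee y_{j-1}$, or covers both, in which case they are distinct. The claim follows by induction on $i+j$.

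Let $I'$ be the labelling of $X'$. Put $I(x)=I'(x)$ for $x\in D$, and $I(sx)=I'(x)\cup\{0\}$ for $x\in X'$, where $0$ is a new label. These sets are closed under unions, and inclusion implies Bruhat order. Each weak cover adds one label, since a weak cover from $D$ to $sX'$ joins some $x$ to $sx$. So the sets form an antimatroid, and its lattice is the required order.
\end{proof}

\begin{theorem}
\label{th:sharp}
Suppose that $W$ is not a product of symmetric groups. Then some ideal of $W$ has a semimodular order that is not the restriction of a sorting order. If $W$ is finite, the ideal may be taken to be $W$ itself.
\end{theorem}

\begin{proof}
The Coxeter graph has an edge with label $m\geq4$, or else it is simply-laced and has an induced cycle or an induced $D_4$. In each case we give a middle order with no rigid atom. By Lemma \ref{lem:rigid}(1) this proves the first assertion.

\emph{An edge $\{s,t\}$ with $m\geq4$.} In Example \ref{ex:dihedral} choose $s\vee t=st$ and $st\vee ts=tst$. If $m=\infty$, keep only the six elements below $tst$. The witnesses are $st\succeq t$ and $tst\succeq s$.

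\emph{A cycle $r_1,\ldots,r_n$.} Put $y_k=r_1\cdots r_k$, so that $r_2y_k=y_kr_1$ for $2\leq k<n$. The two chains
\begin{equation*}
y_0\prec y_1\prec\cdots\prec y_n\qquad\text{and}\qquad r_2y_0\prec\cdots\prec r_2y_{n-1}\prec y_nr_1
\end{equation*}
form an ideal. Let the $k$th term of the second chain cover the $k$th term of the first. This is a middle order, with witnesses $r_2r_1\succeq r_1$ and $y_nr_1\succeq r_2$.

\emph{A $D_4$ with center $t$ and leaves $p,q,r$.} Put $y=ptqr$ and $h=ytp$. The interval $[1,h]_\RW=\{1,p,pt,ptq,ptr,y,yt,h\}$ is the set of elements of $D_4$ with no left descent in $\{t,q,r\}$. We have $ty=yp$ and $th=ht$, so $[1,th]_\RW$ consists of the sixteen elements $x$ and $tx$ with $x\leq_\RW h$. It is the union of $Y\cup tY$, where $Y=[1,y]_\RW$, and the hexagon $yW_{\{p,t\}}$. Order the first piece as the product of $(Y,\leq_\RW)$ with a two-element chain. Order the hexagon so that $yp\vee yt=h$, and glue the pieces along their common edge $\{y,yp\}$. A gluing of distributive lattices is distributive, and every weak cover lies in one of the pieces. So we have a middle order, with witnesses $tp\succeq p$ and $h\succeq t$.

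If $W$ is finite then cycles and $m=\infty$ do not occur, so our example lives on a weak interval. Repeated use of Lemma \ref{lem:double} extends it to $W$. If the result were a sorting order, repeated use of Lemma \ref{lem:rigid}(3) would make the example the restriction of one.
\end{proof}

\section{Distributive Orders}
\label{sec:distributive}
From now on $W$ is finite, with root system $\Phi$, and $\preceq$ is a middle order on $W$. For $J\subseteq S$ let $w_J$ be the longest element of $W_J$, and let $\JW=[1,w_Jw_\circ]_\RW$ be the set of elements with no left descent in $J$. Each element of $W$ is uniquely $gy$ with $g\in W_J$ and $y\in\JW$. A weak cover of $gy$ changes just one factor, by a weak cover (Deodhar's lemma, \cite[Section 2.1]{GP}). Hence the product of middle orders on $W_J$ and $\JW$ is a middle order on $W$. We say that $J$ {\sf splits} if $\preceq$ is such a product.

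\begin{theorem}
\label{th:weyl}
Let $W$ be an irreducible Weyl group other than $B_2$ and $G_2$. For every middle order on $W$, exactly one maximal proper subset $J\subset S$ splits. The number of middle orders on a maximal quotient $\JW$ is
\begin{itemize}
\item one, if $W$ is simply-laced and the simple root outside $J$ has coefficient $1$ in the highest root, or if $W=B_n$ and $W_J$ is $\Sym_n$ or $B_{n-1}$;
\item two, for the other maximal quotients of $B_n$, and for the two quotients of $F_4$ by a subgroup of type $B_3$;
\item zero, in all other cases.
\end{itemize}
\end{theorem}

The groups $B_2$ and $G_2$ are covered by Example \ref{ex:dihedral}. The proof of the theorem occupies the rest of this section.

\subsection{Splitting}
\begin{lemma}
\label{lem:count}
If $y\in\JW$ is not a witness for $J$, then $I(y)\cap I(w_J)=\emptyset$. If $J$ has no witness of length less than $k$, then $g\vee y=gy$ for all $g\in W_J$ and $y\in\JW$ with $\ell(g)+\ell(y)<k$.
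\end{lemma}

\begin{proof}
A nonempty intersection $I(y)\cap I(w_J)$ is an order ideal of $E$, so it contains an atom, which lies in $J$. This proves the first claim. Fix $d<k$. It follows that $(g,y)\mapsto g\vee y$ maps the pairs of total length $d$ injectively, and hence bijectively, to the elements of length $d$. Writing $g\vee y=g'y'$, we obtain a permutation $(g,y)\mapsto(g',y')$ of these pairs. Since $I(g')\subseteq I(g\vee y)\cap I(w_J)=I(g)$ for every pair, we always have $g'=g$. Finally $y\leq_\B g'y'$ gives $y\leq_\B y'$, so $y'=y$.
\end{proof}

A coset $vW_K$, with $v$ shortest, has the root system $v\Phi_K$, whose simple roots are the $v\alpha_p$ with $p\in K$. If the coset is a polygon, we say that $v\alpha_p$ {\sf leads} it when $p$ is rigid in the induced order on $W_K$. By Example \ref{ex:dihedral} a polygon has at most one leader, and a hexagon has exactly one.

\begin{lemma}
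\label{lem:split}
The following are equivalent.
\begin{enumerate}
\item $J$ has no witness.
\item $J$ splits.
\item Every polygon whose root system $\Psi$ satisfies $\Psi^+\cap\Phi_J=\{\alpha\}$ is led by $\alpha$.
\end{enumerate}
Suppose that these hold. A polygon with $\Psi\subseteq\Phi_J$ has the same leader, if any, as some polygon of $W_J$ with root system $\Psi$. The polygons with $\Psi\cap\Phi_J=\emptyset$ are the translates $g\Pi$ of the polygons $\Pi\subseteq\JW$ by elements $g\in W_J$, and $g$ carries the leader of $\Pi$ to that of $g\Pi$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:count} gives $1\Rightarrow2$. Assume 2, and let $gy$ be the shortest element of a polygon $gyW_K$. Put $K'=\{p\in K:ypy^{-1}\in J\}$. The theory of minimal double coset representatives \cite[Section 2.1]{GP} shows that $\Psi\cap\Phi_J=gy\Phi_{K'}$, and that the polygon is the product of $g(yW_{K'}y^{-1})\subseteq W_J$ and $y\cdot{}^{K'}(W_K)\subseteq\JW$. If $K'=\{p\}$, the first factor is a two-element chain, so $gy\alpha_p$ leads. This is 3. The cases $K'=K$ and $K'=\emptyset$ give the last two assertions.

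Assume 3, and let $z$ be a minimal witness for $J$. In the notation of Lemma \ref{lem:witness}, the root system $\Psi$ of the polygon $zW_{\{p,t\}}$ contains $\alpha_s$. Since $z\in\JW$ is not the bottom of this polygon, $\Psi\not\subseteq\Phi_J$. Hence $\alpha_s$ leads. Now $sut$ lies in the polygon and has $s$ as a left descent, and $sut\preceq z$. So $s$ is a left descent of $z$, a contradiction.
\end{proof}

If $J$ is a union of components of the Coxeter graph then it has no witness. So the middle orders on a reducible group are the products of middle orders on its factors.

\begin{lemma}
\label{lem:unique}
If $W$ is irreducible, then at most one maximal $J\subset S$ splits.
\end{lemma}

\begin{proof}
Suppose that $S\setminus\{x\}$ and $S\setminus\{x'\}$ split, and let $x=r_0,\ldots,r_d=x'$ be the path joining $x\neq x'$ in the Coxeter graph. The root $\alpha=r_0\cdots r_{d-2}(\alpha_{r_{d-1}})$ has support $\{r_0,\ldots,r_{d-1}\}$, so it is not orthogonal to $\alpha_{x'}$. By Lemma \ref{lem:split}, a polygon whose roots span the plane of $\alpha$ and $\alpha_{x'}$ is led by both of them. This is impossible.
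\end{proof}

The polygons with a given root system $\Psi$ correspond to the chambers of the arrangement induced on $\Psi^\perp$. Polygons of adjacent chambers lie in a common coset of rank three, and we call them {\sf adjacent}. Thus any two polygons with root system $\Psi$ are joined by a sequence of adjacent ones.

\subsection{The Simply-Laced Types}
For $W=\Sym_n$, Lemma \ref{lem:acyclic} provides a vertex $j$ with no outgoing arrow. By Lemma \ref{lem:runs} the set $S\setminus\{s_j\}$ has no witness, so it splits. We now use this for $\Sym_4$.

\begin{lemma}
\label{lem:adjacent}
Adjacent polygons have the same leader, if any, when their common coset is reducible or of type $A_3$. In a middle order on $A_3$ for which the maximal set $J$ splits, the roots that lead some hexagon are exactly those of $\Phi_J^+$.
\end{lemma}

\begin{proof}
In the reducible case the two polygons are copies of one factor of a product. In type $A_3$ each subsystem of type $A_2$ meets $\Phi_J$. Moreover, each root of $\Phi_J^+$ lies in such a subsystem that is not contained in $\Phi_J$. Both claims now follow from Lemma \ref{lem:split}.
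\end{proof}

\begin{proof}[Proof of Theorem \ref{th:weyl} in types $A$, $D$ and $E$]
By Lemma \ref{lem:adjacent} the leader of a hexagon depends only on its root system. For $\gamma\in\Phi^+$ put $f(\gamma)=0$ if $\gamma$ leads some hexagon, and $f(\gamma)=1$ otherwise.

Let $\Psi^+=\{\alpha,\beta,\alpha+\beta\}$ have leader $\alpha$. We claim that $f(\beta)=f(\alpha+\beta)$. Suppose that one of these two roots leads a subsystem $\Psi'$. Then $\Psi$ and $\Psi'$ span a subsystem of type $A_3$. In a coset with this root system, the leaders are all the positive roots in some plane. The plane contains $\alpha$ and one of $\beta$ and $\alpha+\beta$, so it contains both. This proves the claim.

Hence $f(\alpha+\beta)=f(\alpha)+f(\beta)$ whenever $\alpha$, $\beta$ and $\alpha+\beta$ are positive roots, and so $f$ is linear. The highest root $\theta$ leads no hexagon, so $f(\theta)=1$. Therefore $f$ is the coefficient of a simple root $\alpha_x$ that has coefficient $1$ in $\theta$. With $J=S\setminus\{x\}$ all leaders lie in $\Phi_J$, so $J$ splits by Lemma \ref{lem:split}.

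For a $J$ of this kind every subsystem of type $A_2$ meets $\Phi_J$, so $\JW$ contains no polygon. By Lemma \ref{lem:determined} it has at most one middle order. It has one, because the weak order on a minuscule quotient is a distributive lattice \cite{proctor,stembridge}.
\end{proof}

Here and below we obtain the ``zero'' clause of the theorem as follows. By induction on rank, $W_J$ has a middle order, since it has no factor $E_8$. So a middle order on $\JW$ would yield one on $W$ for which $J$ splits, and Lemma \ref{lem:unique} applies.

\subsection{The Group $B_3$}
Let $S=\{a,b,c\}$, with $(ab)^3=(bc)^4=(ac)^2=1$. As in \cite{schwob}, we use the fact that two elements covering a common element have a common Bruhat cover as their join. These joins can be read from Table \ref{table:covers}. The covers between lengths $5$ and $6$ are found by multiplying by $w_\circ$.

\begin{table}[ht]
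\centering\small
\begin{tabular}{c|l||c|l}
$x$ & Bruhat lower covers & $w_\circ x$ & Bruhat lower covers\\ \hline
$abac$ & $aba,\ abc,\ bac$ & $cbacb$ & $acba,\ bacb,\ bcbc,\ cbac$\\
$abcb$ & $abc,\ acb,\ bcb$ & $bcbac$ & $bcba,\ bcbc,\ cbac$\\
$acba$ & $aba,\ acb,\ cba$ & $bacbc$ & $abac,\ acbc,\ bacb,\ bcbc$\\
$acbc$ & $abc,\ acb,\ cbc$ & $bacba$ & $acba,\ bacb,\ bcba$\\
$bacb$ & $aba,\ acb,\ bac,\ bcb$ & $acbac$ & $abac,\ acba,\ acbc,\ cbac$\\
$bcba$ & $bac,\ bcb,\ cba$ & $abcbc$ & $abcb,\ acbc,\ bcbc$\\
$bcbc$ & $bcb,\ cbc$ & $abcba$ & $abac,\ abcb,\ acba,\ bcba$\\
$cbac$ & $bac,\ cba,\ cbc$ & $abcab$ & $abac,\ abcb,\ bacb$
\end{tabular}
\caption{The elements of lengths $4$ and $5$ in $B_3$}
\label{table:covers}
\end{table}

\begin{lemma}
\label{lem:B3}
For every middle order on $B_3$, some set $J=S\setminus\{x\}$ splits.
\end{lemma}

\begin{proof}
There are fourteen elements $z$ such that $z$ has a single right descent $p$ and $zp$ also has a single right descent. They are $acbc$, $bcba$ and the twelve listed below. By Lemma \ref{lem:witness}, the atom $s$ stabilizes $zW_{\{p,t\}}$ and is not a left descent of $z$. This excludes $acbc$ and $bcba$, and it determines $s$ for the others. So the possible minimal witnesses for $S\setminus\{x\}$ are
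\begin{equation*}
\begin{array}{lllll}
x=a:& ab\succeq b,& abc\succeq c,& abcb\succeq c,& abcba\succeq b;\\
x=b:& ba\succeq a,& bc\succeq c,& bcb\succeq c,& bacbc\succeq a;\\
x=c:& cb\succeq b,& cba\succeq a,& cbc\succeq b,& cbacbc\succeq a.
\end{array}
\end{equation*}
Put $h_a=abcba=w_\circ bcbc$ and $h_c=cbacbc=w_\circ aba$. Their only common Bruhat upper bounds are $w_\circ b$ and $w_\circ$, so
\begin{equation}
\label{eq:three}
|I(h_a)\cap I(h_c)|\leq 5+6-8=3.
\end{equation}

\emph{Step 1: for some $x$ there is no witness of length at most $3$.} Suppose otherwise. Exactly one of $ab\succeq b$ and $ba\succeq a$ holds, and exactly one of $bc\succeq c$ and $cb\succeq b$. Also $abc\succeq c$ and $cba\succeq a$ cannot both hold, since $abc$ and $cba$ would share two labels but have no common Bruhat cover.

Assume that $bc\succeq c$. If $ab\succeq b$ then $abc=ab\vee bc$, so in any case the witness for $x=a$ gives $abc\succeq c$. Hence $cba\not\succeq a$, and the witness for $x=c$ is $cbc\succeq b$. Now $cbc$ and $bac$ both cover $bc$, so $I(cbac)=I(cbc)\cup I(bac)=I(cb)\cup I(ba)$. Thus $I(cba)$ is obtained from $I(cb)$ by adding a label of $ba$. This label is not $b$, since $cba\neq cbc$. So it is the other label of $ba$ and is not above $b$; that is, it equals $a$. This is a contradiction.

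So $cb\succeq b$. If $ba\succeq a$, then $cba=cb\vee ba\succeq a$, and the witness for $x=a$ is $abc\succeq c$, which is again impossible. So $ab\succeq b$, and the witness for $x=b$ is $bcb\succeq c$. Write $I(ba)=\{b,\beta\}$ and $I(bc)=\{b,\delta\}$. Taking joins, we find
\begin{gather*}
I(acb)=\{a,b,c\},\quad I(aba)=\{a,b,\beta\},\quad I(abc)=\{a,b,\delta\},\\
I(cba)=\{b,c,\beta\},\quad I(bcb)=\{b,c,\delta\},\quad I(bac)=\{b,\beta,\delta\},\\
I(abac)=\{a,b,\beta,\delta\},\quad I(bcba)=\{b,c,\beta,\delta\},\quad I(h_a)=\{a,b,c,\beta,\delta\}.
\end{gather*}
By \eqref{eq:three} we have $I(h_a)\cap I(h_c)=\{b,c,\beta\}$, and exactly one label $\kappa$ lies in neither set. Every label in $I(h_c)\setminus I(h_a)$ is above $c$. Otherwise a minimal counterexample would generate an order ideal of size at most $3$ that avoids $c$ and is not contained in $I(h_a)$, whereas the only element of length at most $3$ not below $h_a$ is $cbc$. So the elements not above $c$ use only the labels $a,b,\beta,\delta,\kappa$. It follows that $I(bacb)=\{b,\beta,\delta,\kappa\}$. The elements $bacbc$ and $abcab$ cover $bacb$ and $abac$ respectively. Neither is above $c$, because $c\vee bacb=bacba$ and $c\vee abac=h_a$. So both have the label set $\{a,b,\beta,\delta,\kappa\}$, a contradiction.

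\emph{Step 2: for this $x$ there is no witness at all.} Suppose that $z$ is a shortest witness, and apply Lemma \ref{lem:count} with $k=\ell(z)$. There are four cases.

If $z=h_c\succeq a$, then $h_a=ab\vee cba$. So $I(h_a)$ and $I(h_c)$ both contain $\{a\}\sqcup I(cba)$, contrary to \eqref{eq:three}.

If $z=bacbc\succeq a$, then $a\vee bcb=abcb$ and $c\vee bac=cbac$. The table now gives $a\vee bcba=h_a$, then $c\vee bacb=cbacb$, and then $c\vee z=h_c$. The elements $bacb$ and $bcba$ are both covered by $bacba$, so they share three labels. Together with $a$, these contradict \eqref{eq:three}.

If $z=abcb\succeq c$, then $cb\vee a=cba$, $bc\vee a=bac$ and $c\vee ab=acb$. The table gives $cb\vee ab=acba$, $cb\vee abc=h_a$ and $cbc\vee a=cbac$. Hence $cbc\vee ab$ is $cbacb$ or $acbac$. In the first case $I(h_a)$ and $I(h_c)$ both contain $I(cb)\sqcup I(ab)$, contrary to \eqref{eq:three}. In the second case $acb\prec acbc\prec cbc\vee ab$, so $acbc=g\vee ab$ with $g\in\{bc,cb\}$. But $acbc$ covers neither $bac$ nor $cba$.

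If $z=h_a\succeq b$, then $bc\vee ab=bacb$, $b\vee abc=abac$ and $bcb\vee a=bcba$. The table gives $bcb\vee ab=bacba$ and $bc\vee abc\in\{abcab,bacbc\}$. The element $bc\vee abcb$ covers both $bc\vee abc$ and $z$. This forces $bc\vee abc=abcab$ and $bc\vee abcb=w_\circ cbc$. But $bcb\vee abc$ covers $abcab$ and $bacba$, so it also equals $w_\circ cbc$, although it has a different label set.
\end{proof}

Consider a coset of type $B_3$ whose simple roots are $e_i$, $e_j-e_i$, $e_l-e_j$. Say that an octagon has {\sf type} $\sigma$ if a short root leads it, type $\tau$ if a long root leads it, and no type otherwise. Denote by $ij$ the plane of $e_i$ and $e_j$. Lemmas \ref{lem:split} and \ref{lem:B3} leave three possibilities:
\begin{equation}
\label{eq:patterns}
\begin{array}{c|c}
\text{splitting subsystem spanned by}&\text{types in the planes }(ij,il,jl)\\ \hline
e_i,\ e_j&(\text{anything},\sigma,\sigma)\\
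e_l-e_i,\ e_l-e_j&(\tau,\tau,\tau)\\
e_i,\ e_l-e_j&(\sigma,\sigma,\tau)
\end{array}
\end{equation}
For a root system of type $C_3$ we exchange $\sigma$ and $\tau$. In each case the two octagons in a given plane have the same leader, if any. So in $B_n$ and $F_4$ the type of an octagon depends only on its root system.

A hexagon of $B_n$ is obtained by permuting three consecutive entries of a signed permutation. We may slide this block past another entry, swap two other adjacent entries, or change the sign of the first entry if it is outside the block. By Lemma \ref{lem:adjacent} these moves preserve the leader. Hence
\begin{equation}
\label{eq:slide}
\text{the leader of a hexagon in $B_n$ depends only on its three signed entries.}
\end{equation}

\begin{lemma}
\label{lem:octagons}
Let $W$ be $B_n$ with $n\geq3$, or $F_4$, and let $J\subset S$ be maximal. If every octagon whose root system is not in $\Phi_J$ is led by a root of $\Phi_J$, then $J$ splits.
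\end{lemma}

\begin{proof}
Take a coset of type $B_3$ or $C_3$ whose root system $\Psi$ is not in $\Phi_J$. Then $e_l\notin\Phi_J$, since $e_l$ involves all three simple roots of $\Psi$. By \eqref{eq:patterns} the splitting subsystem is spanned by the leaders in the planes $il$ and $jl$, so it is $\Psi\cap\Phi_J$. Thus condition 3 of Lemma \ref{lem:split} holds for all polygons in such cosets. These include every octagon and every polygon of $F_4$. By \eqref{eq:slide} the condition also holds for the remaining hexagons of $B_n$.
\end{proof}

\subsection{The Groups $B_n$}
Let $s_0,\ldots,s_{n-1}$ have the simple roots $e_1,e_2-e_1,\ldots,e_n-e_{n-1}$, where $n\geq3$.

\begin{proof}[Proof of Theorem \ref{th:weyl} in type $B$]
Apply \eqref{eq:patterns} to the triples $i<j<n$. There is a $k$ with $0\leq k<n$ such that the plane $in$ has type $\sigma$ for $i\leq k$ and type $\tau$ for $i>k$. Moreover, for $j>k$ the plane $ij$ has the same type as $in$. By Lemma \ref{lem:octagons} the set $J=S\setminus\{s_k\}$ splits. Here $W_J=B_k\times\Sym_{n-k}$.

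Now fix any $k$. We encode $y\in\JW$ by replacing its entries $1,\ldots,k$ by $0$ and its other entries by their signs. This is a bijection onto the words in $\{-,0,+\}^n$ with $k$ zeros. The weak covers are
\begin{equation*}
0\,{+}\ \to\ {+}\,0,\qquad {-}\,0\ \to\ 0\,{-},\qquad {-}\,{+}\ \to\ {+}\,{-},
\end{equation*}
and the change of an initial $+$ to $-$. The only polygons in $\JW$ are the hexagons that permute three consecutive letters $-,0,+$. They exist exactly when $1\leq k\leq n-2$. Their entries are $\{-i,v,j\}$ with $1\leq v\leq k<i,j$, and $W_J$ takes any such triple to any other. By \eqref{eq:slide} and Lemma \ref{lem:split}, either $e_j-e_v$ leads in all of them or $e_v+e_i$ leads in all of them. So Lemma \ref{lem:determined} shows that $\JW$ has at most two middle orders, and at most one if $k=0$ or $k=n-1$.

For existence we use the $k$-strict partitions of Buch, Kresch and Tamvakis \cite{BKT}. Let a $-$ in position $p$ contribute the part $k+p$, and let a $+$ contribute the number of zeros to its right. This is a bijection onto the partitions with $n-k$ parts in $\{0,\ldots,n+k\}$ in which no part larger than $k$ is repeated. These form a sublattice of Young's lattice in which each cover adds one box. Every weak cover adds one box, so the number of boxes is $\ell(y)$. Conversely, adding a box is either a weak cover or the exchange of a $0$ with a later $+$ across a string of minus signs. The latter is multiplication by a reflection, so it is a Bruhat cover. Thus containment is a middle order, and $e_j-e_v$ leads in its hexagons.

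The map $y\mapsto w_Jyw_\circ$ exchanges $+$ and $-$, and it reverses both weak and Bruhat order on $\JW$. It carries the dual of our lattice to a middle order in which $e_v+e_i$ leads.
\end{proof}

\subsection{The Group $F_4$}
We write a root as its string of coefficients in the simple roots, the two long ones first. The positive short roots form three orthogonal frames $p,q,r$, and we also need one frame $g$ of long roots:
\begin{align*}
p&=(0010,0110,1110,1232),& q&=(0001,0121,1121,1221),\\
r&=(0011,0111,1111,1231),& g&=(0100,0120,0122,2342).
\end{align*}
The subsystems of type $B_2$ and $B_3$ are spanned by the pairs and triples from $p$, $q$ or $r$. The triples from $g$ span subsystems of type $C_3$. Each frame is ordered so that \eqref{eq:patterns} applies. Write $p_{ij}$ for the type in the plane of $p_i$ and $p_j$, and likewise for the other frames. Equal planes give
\begin{equation}
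\label{eq:frames}
g_{13}=r_{12},\quad g_{23}=q_{12},\quad g_{14}=q_{34},\quad g_{24}=r_{34},\quad g_{34}=p_{34}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:weyl} in type $F_4$]
The diagram automorphism exchanges $p$ with $g$ and $\sigma$ with $\tau$. So we may assume that $p_{34}=\sigma$, and then $p_{14}=p_{24}=\sigma$.

Let $\Psi$ be a subsystem of type $A_2$ consisting of long roots. Its hexagons form a cycle under adjacency. It lies in one subsystem of type $B_3$ for each of $p,q,r$, and each of these contributes two opposite cosets to the cycle. The other cosets in the cycle are reducible, so the leader can change only at these six. Call $\Psi$ {\sf steady} in a triple if $\Psi^+=\{e_j+e_i,\ e_l-e_j,\ e_l+e_i\}$. By \eqref{eq:patterns}, both of its hexagons in such a coset are then led by $e_j+e_i$ if $jl$ has type $\sigma$, and by $e_l-e_j$ if $jl$ has type $\tau$.

First take $\Psi^+=\{1000,0122,1122\}$. It is steady in $(q_1,q_2,q_3)$ and $(r_1,r_2,r_3)$. In $(p_2,p_3,p_4)$ it is led by $p_3-p_2=1000$, since $p_{34}=\sigma$. So $1000$ leads all around the cycle, and $q_{23}=r_{23}=\tau$.

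Next take $\Psi^+=\{0120,1122,1242\}=\{q_2-q_1,\ q_3+q_1,\ q_3+q_2\}$. It is steady in $(p_1,p_2,p_4)$ and $(r_1,r_3,r_4)$. Suppose that $q_{12}\neq\tau$. Then the splitting subsystem of $(q_1,q_2,q_3)$ is spanned by $q_1$ and $q_3-q_2$, and it misses $\Psi$. The product of the reflections in these two roots exchanges the simple roots of $\Psi$. By Lemma \ref{lem:split}, the two hexagons in each $q$-coset therefore have different leaders. So the leader changes exactly at the two $q$-cosets. But these separate the two $p$-cosets, which have the same leader. Hence $q_{12}=\tau$.

Now \eqref{eq:frames} and the $C_3$ form of \eqref{eq:patterns} give $r_{12}=r_{34}=q_{34}=\tau$. It follows that every pair from $q$ or $r$ has type $\tau$. So every octagon not in the span of $p_1,p_2,p_3$ is led by a root whose last coefficient is $0$. By Lemma \ref{lem:octagons} the set $J$ of the first three generators splits.

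Finally, $\JW$ is the orbit of the $24$ short roots. Its weak order consists of a chain of length three, three squares, one hexagon, three squares and another chain of length three. The hexagon is $\pm\{0010,0001,0011\}$, and consecutive squares or hexagons are glued along an edge. Either order on the hexagon yields a gluing of distributive lattices. So by Lemma \ref{lem:determined} there are exactly two middle orders on $\JW$.
\end{proof}

\begin{corollary}
Let $N(W)$ be the number of middle orders on $W$, and let ${\rm Cat}_n=\frac1{n+1}\binom{2n}n$. Then $N(A_n)={\rm Cat}_n$ and
\begin{align*}
N(B_n)&={\rm Cat}_{n-1}+N(B_{n-1})+2\sum_{k=1}^{n-2}N(B_k)\,{\rm Cat}_{n-k-1}&&(n\geq3),\\
N(D_n)&=2\,{\rm Cat}_{n-1}+N(D_{n-1})&&(n\geq4),
\end{align*}
where $N(B_1)=1$, $N(B_2)=4$ and $N(D_3)=5$. In particular:
\begin{center}
\begin{tabular}{c|cccccccccc}
$W$&$B_3$&$B_4$&$B_5$&$D_4$&$D_5$&$E_6$&$E_7$&$E_8$&$F_4$&$G_2$\\ \hline
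$N(W)$&$8$&$25$&$81$&$15$&$43$&$86$&$86$&$0$&$32$&$16$
\end{tabular}
\end{center}
\end{corollary}

\section{Open Cases}
\label{sec:open}
We have not classified the middle orders on the noncrystallographic groups $H_3$ and $H_4$. The reductions in Lemmas \ref{lem:witness} and \ref{lem:split} apply to them, but we have not carried out the analogue of Lemma \ref{lem:B3}.

Outside type $A$ we also have no classification of the semimodular orders. Theorem \ref{th:sharp} shows that sorting orders do not suffice, and Lemma \ref{lem:determined} shows that such an order on a finite group is determined by its polygons. We do not know whether every choice of orders on the polygons that is realizable on each coset of rank three is realizable on the whole group. Armstrong's question about \emph{all} maximal lattices also remains open. Theorems \ref{th:maximal} and \ref{th:converse} answer it for the upper-semimodular lattices in type $A$.

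\end{document}
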